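\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\title[Almost global synchronization with inertia]{Almost global synchronization of the inertial Kuramoto model and the optimal power of the inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ Kuramoto oscillators with inertia $m$, coupling strength $\kappa$ and natural frequencies of diameter $\cD$. If $\cD/\kappa\le c_0N^{-3/4}(1+m\kappa)^{-3/2}$, then almost every solution converges to the stable phase-locked state. The inertia and the initial velocities are arbitrary, and the condition does not involve the initial data. The exponent $3/2$ is optimal: four oscillators can drift on a stable periodic orbit with $\cD/\kappa=O((m\kappa)^{-3/2})$. For odd $N$, by contrast, the exponent $3/4$ suffices. For almost all data, this strengthens a small inertia theorem of Cho, Dong, Ha and Ryoo, and it gives their conjectured asymptotics for the order parameter in these regimes.
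\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and earlier results}
Let $N\ge2$ and $[N]=\{1,\dots,N\}$. The \emph{inertial Kuramoto model} for phases $\Theta=(\theta_i)$ with natural frequencies $\cV=(\nu_i)$, inertia $m>0$ and coupling strength $\kappa>0$ is
\begin{equation}\label{model}
m\ddot\theta_i+\dot\theta_i=\nu_i+\frac\kappa N\sum_{j=1}^N\sin(\theta_j-\theta_i),\quad i\in[N],\qquad(\Theta,\dot\Theta)(0)=(\Theta^0,\Omega^0).
\end{equation}
Its \emph{order parameter} is $R=|\frac1N\sum_je^{\mathrm i\theta_j}|$. A solution \emph{locks} if all differences $\theta_i-\theta_j$ converge as $t\to\infty$. We write $\cD(X)=\max_{i,j}|x_i-x_j|$.

Locking from restricted sets of initial data has been studied extensively; see \cite{CHM} and its references. Cho, Dong, Ha and Ryoo \cite{CDHR1} proved locking when $\cD(\cV)/\kappa$, $\cD(\Omega^0)/\kappa$ and $m\kappa$ are small compared with $R(0)^2$. By comparison with the first-order model $m=0$, they then obtained information on the limit.

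\begin{theorem}[{\cite[Theorem 1.2]{CDHR2}}]\label{thm:old}
Let $R(0)>0$ and $\varepsilon>0$. If $\cD(\cV)/\kappa$, $\cD(\Omega^0)/\kappa$ and $m\kappa$ are small enough in terms of $\Theta^0$ and $\varepsilon$, then the solution locks and $\lim R>R(0)-\varepsilon$. The bound is $1-\frac2N-\varepsilon$ if $N=3$ or the initial phases are distinct modulo $2\pi$, and it is $1-\varepsilon$ if $N=2$.
\end{theorem}

They conjectured \cite[Conjecture 1.2]{CDHR2} that a small frequency spread alone makes generic solutions converge to the phase-locked state in a quarter circle, with $\lim R=1-(\frac12+o(1))\operatorname{Var}(\cV)/\kappa^2$. The required smallness must depend on $m\kappa$. Indeed, for $N=2$ the model is a driven pendulum, which has stable rotations once $\cD(\cV)/\kappa$ exceeds a multiple of $(m\kappa)^{-1/2}$ \cite{Tr}.

For $m=0$, Ha and Ryoo \cite[Corollary 3.3]{HR} proved that almost every solution locks if $\kappa>1.6N\cD(\cV)$. Their proof uses that the flow expands volume where $R<N^{-1/2}$. The flow of \eqref{model} contracts volume everywhere, and we know of no earlier threshold for it that is independent of the initial data for general $N$. For related results on the Winfree model, see \cite{MRT,Ry}.

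\subsection{Statement of the new results}
\begin{definition}
System \eqref{model} \emph{synchronizes almost globally} if it has a phase-locked state $\Theta^*$ with $\cD(\Theta^*)<\pi/2$ such that, for Lebesgue almost every $(\Theta^0,\Omega^0)\in\bbr^{2N}$ and all $i,j$,
\[
\theta_i(t)-\theta_j(t)\to\theta^*_i-\theta^*_j\pmod{2\pi},\qquad\dot\theta_i(t)\to\nu_c:=\frac1N\sum_l\nu_l .
\]
Let $\delta_N(\mu)$ be the supremum of those $d$ for which this holds whenever $m\kappa=\mu$ and $\cD(\cV)/\kappa<d$.
\end{definition}

Our main theorem removes from Theorem \ref{thm:old} the smallness of the inertia, the smallness of the velocities, the dependence on $\Theta^0$ and the loss $2/N$. The price is an exceptional null set.

\begin{theorem}\label{thm:main}
There is a universal $c_0>0$ such that \eqref{model} synchronizes almost globally whenever
\[
\frac{\cD(\cV)}\kappa\le\frac{c_0}{N^{3/4}(1+m\kappa)^{3/2}}.
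\]
Moreover, for almost all initial data,
\begin{equation}\label{Rlimit}
1-\Big(\frac12+\frac{2\cD(\cV)^2}{\kappa^2}\Big)\frac{\operatorname{Var}(\cV)}{\kappa^2}\le\lim_{t\to\infty}R(t)\le1-\frac{\operatorname{Var}(\cV)}{2\kappa^2}.
\end{equation}
\end{theorem}

The pendulum suggests that the power of $1+m\kappa$ should be $1/2$. In fact $3/2$ cannot be lowered.

\begin{theorem}\label{thm:four}
Let $N=4$. There is $C>0$ such that, for every sufficiently large value of $m\kappa$, there is $\cV$ with $\cD(\cV)/\kappa\le C(m\kappa)^{-3/2}$ and a nonempty open set of initial data on which
\[
\theta_1(t)-\theta_4(t)\to\infty,\qquad\limsup_{t\to\infty}R(t)\le\frac C{m\kappa}.
\]
Consequently $\delta_4(\mu)$ is bounded above and below by constant multiples of $(1+\mu)^{-3/2}$.
\end{theorem}

The orbit behind Theorem \ref{thm:four} passes near configurations of two antipodal groups of equal size. These do not exist for odd $N$, and the threshold is then of a different order.

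\begin{theorem}\label{thm:odd}
For odd $N$ there is $c_N>0$ such that the conclusions of Theorem \ref{thm:main} hold whenever $\cD(\cV)/\kappa\le c_N(1+m\kappa)^{-3/4}$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item A null set must be excluded in \eqref{Rlimit}, because of the stable manifolds of the unstable locked states.
\item Theorem \ref{thm:main} gives the conclusions of both parts of \cite[Conjecture 1.2]{CDHR2}, under a bound on $\cD(\cV)/\kappa$ that depends on $N$ and $m\kappa$. It does not treat the case where only the variance is small.
\item For odd $N$ and any $m$ and $\cV$, every $\kappa\ge C_N(\cD(\cV)+m^3\cD(\cV)^4)$ gives almost global synchronization. For $N=4$ and fixed $m$, synchronization can fail for every large $\kappa$, with $\cD(\cV)=O(\kappa^{-1/2})$.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} reduces synchronization to locking. Section \ref{sec:dich} shows that a solution which does not lock ends up with a small order parameter. Section \ref{sec:null} shows that such solutions form a null set, which proves Theorems \ref{thm:main} and \ref{thm:odd}. Theorem \ref{thm:four} is proved in Section \ref{sec:four}, with two technical parts postponed to Appendices \ref{app:corner} and \ref{app:exist}. Section \ref{sec:concl} lists open questions.

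\subsection{Notation and conventions}
We set $\mu=m\kappa$, $\delta=\cD(\cV)/\kappa$ and $\operatorname{Var}(\cV)=\frac1N\sum(\nu_i-\nu_c)^2$. On phase vectors we use $\langle u,v\rangle=\frac1N\sum u_iv_i$, with the associated norm and gradient. The letter $C$ denotes a positive constant that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized equations}
In the frame rotating with speed $\nu_c$ and in the time $\kappa t$, system \eqref{model} reads
\begin{equation}\label{norm}
\Theta'=\omega,\qquad\mu\omega'+\omega=E(\Theta):=g+F(\Theta),\qquad g_i=\frac{\nu_i-\nu_c}\kappa,\quad F=\nabla\frac{R^2}2 .
\end{equation}
Here $\sum g_i=0$ and $|g_i|,|g_i-g_j|\le\delta$. Write $Z=\frac1N\sum e^{\mathrm i\theta_j}=Re^{\mathrm i\phi}$ and $\psi_i=\theta_i-\phi$. Then $F_i=-R\sin\psi_i$ and
\begin{equation}\label{hess}
J:=DF=P-R\operatorname{diag}(\cos\psi_i),\qquad P_{ij}=\tfrac1N\cos(\theta_i-\theta_j).
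\end{equation}
We have $\langle Pu,u\rangle=|DZ\,u|^2$, so $P\ge0$, $\operatorname{rank}P\le2$ and $\tr P=1$.

Along any solution, $\omega$ is bounded and the mean phase converges. By \cite[Theorem 1.1]{HJ}, a solution of a damped second-order gradient system with analytic potential converges to an equilibrium if its position and velocity are bounded. Hence a solution of \eqref{norm} with bounded phase differences converges to an equilibrium.

\subsection{The limit of a typical locked solution}
\begin{lemma}\label{lem:limit}
If $\delta\le1/10$ and almost every solution locks, then \eqref{model} synchronizes almost globally and \eqref{Rlimit} holds almost everywhere.
\end{lemma}
\begin{proof}
If $J$ has a positive eigenvalue at an equilibrium, so does the linearization of \eqref{norm}. Solutions that stay near this equilibrium lie in a center-stable manifold of positive codimension \cite[Theorem III.7]{Sh}. Countably many such neighborhoods cover these equilibria. So almost every solution tends to an equilibrium with $J\le0$.

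At such a point $J_{ii}\le0$ gives $R\cos\psi_i>0$. Testing \eqref{hess} on $s=(\sin\psi_i)$ gives $|s|^4\le R|s|^2$. Therefore $R=\frac1N\sum\cos\psi_i\ge1-|s|^2\ge1-R$, so $R\ge\frac12$ and $|\sin\psi_i|=|g_i|/R\le2\delta$. Thus the phases lie in an arc shorter than $\pi/2$. On the convex set $\{\cD(\Theta)<\pi/2\}$, the function $\langle g,\Theta\rangle+R^2/2$ is strictly concave modulo rotations. Hence this equilibrium is unique up to rotation.

Finally, $R=\frac1N\sum\sqrt{1-g_i^2/R^2}$, and $x/2\le1-\sqrt{1-x}\le(x+x^2)/2$ on $[0,1]$. Since $|g|^2\le\delta^2/4$, we get first $1-R\le\delta^2$ and then $\frac12|g|^2\le1-R\le(\frac12+2\delta^2)|g|^2$.
\end{proof}

\section{A dichotomy for arbitrary initial data}\label{sec:dich}
Let $\cH=\frac12R^2-\frac\mu2|\omega|^2$, so that $\cH'=|\omega|^2-\langle g,\omega\rangle$. We modify $\cH$ by a periodic corrector, in the spirit of Bakaev and Guzh \cite{BG}, and by a weighted form of the cross term in \cite{HJ}.

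\begin{proposition}\label{prop:dich}
There is a universal $\varepsilon\in(0,1)$ with the following property. If $h>0$, $\delta\le\varepsilon h^{3/2}$ and $\delta\sqrt\mu\le\varepsilon h$, then every solution that does not lock satisfies
\[
\limsup_{t\to\infty}|\cH|\le h^2,\qquad\limsup_{t\to\infty}R\le8h+13h^{4/3}\mu^{1/3}.
\]
\end{proposition}
\begin{proof}
In Steps A and B we show that a solution locks if $\cH>h^2$ at some time. For this we may assume $h<1$.

\smallskip\noindent$\bullet$ Step A (A monotone functional on $\{R\ge h\}$). Let $s=\sqrt h/2$. Choose a $\pi$-periodic $C^1$ function $\chi$ with $|\chi|\le Cs$, $|\chi'|\le C$, and $\chi'(x)=1$ when $|\sin x|\le s$. Put
\[
\Gamma=\frac1{2N^2}\sum_{i,j}(g_i-g_j)\chi(\theta_i-\theta_j),\qquad W=\frac{\mu\langle E,\omega\rangle}{1+\mu R},\qquad\cL=\cH+\Gamma+\frac W4.
\]
Then $|\Gamma|\le C\varepsilon h^2$. Suppose $R\ge h$. If $|\sin(\theta_i-\theta_j)|>s$, then $sR<|E_i|+|E_j|+2\delta$, so $|E_i|+|E_j|\ge sR/2$. Since $\langle g,\omega\rangle=\frac1{2N^2}\sum(g_i-g_j)(\omega_i-\omega_j)$, it follows that
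\[
|\langle g,\omega\rangle-\Gamma'|\le\frac{C\delta}{sR}|E||\omega|\le\frac{C\varepsilon|E||\omega|}{\sqrt{1+\mu R}}.
\]
Next, $\langle J\omega,\omega\rangle\ge R'^2-R|\omega|^2$ and $\langle E,\omega\rangle=RR'+\langle g,\omega\rangle$ give
\[
W'\ge\frac{|E|^2-\langle E,\omega\rangle-\mu R|\omega|^2}{1+\mu R}+\frac{\mu R'^2-\mu^2R'\langle g,\omega\rangle}{(1+\mu R)^2}\ge\frac{|E|^2}{2(1+\mu R)}-2|\omega|^2.
\]
Here the second fraction is at least $-\mu\delta^2|\omega|^2/(4R^2)$, by completing the square. For small $\varepsilon$ we conclude that
\begin{equation}\label{mono}
\cL'\ge\frac{|\omega|^2}4+\frac{|E|^2}{16(1+\mu R)}\qquad\text{whenever }R\ge h.
\end{equation}

\smallskip\noindent$\bullet$ Step B (Trapping). Let $\cH>h^2$ at some time. We claim that $R\ge h$ eventually. This is clear if $\cH$ stays above $h^2$. Otherwise there is $t_0$ with $\cH(t_0)=h^2$ and $\cH'(t_0)\le0$. Then $|\omega(t_0)|\le\delta$, so $R(t_0)\le2h$.

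Let $\Psi(R)=\int_0^R\frac{r\,dr}{1+\mu r}$, so that $W=\mu\Psi(R)'+\mu\langle g,\omega\rangle/(1+\mu R)$. Let $t_1\ge t_0$ be the first time with $\mu\Psi(R)'\ge-\varepsilon h^2$. On $[t_0,t_1]$ the function $R$ decreases and $0\le\Psi\le2h^2$, so $t_1-t_0\le2\mu/\varepsilon$. As $\cH'\ge-\delta^2/4$, we get $\cH(t_1)\ge(1-\varepsilon)h^2$. Hence at $t_1$ we have $h<R\le2h$, $\sqrt\mu|\omega|\le2h$ and $\cL\ge(1-C\varepsilon)h^2$. At a first later time with $R=h$ we would have $R'\le0$, and so
\[
\cL\le\frac{h^2}2-\frac\mu2|\omega|^2+\varepsilon h\sqrt\mu|\omega|+C\varepsilon h^2\le\Big(\frac12+C\varepsilon\Big)h^2.
\]
This contradicts \eqref{mono} and proves the claim.

Since $\cL$ is bounded and $E$ is Lipschitz in time, \eqref{mono} gives $E\to0$. Then $\limsup|\sin(\theta_i-\theta_j)|\le2\delta/h<1$. The phase differences are therefore bounded, and the solution locks.

\smallskip\noindent$\bullet$ Step C (Solutions that do not lock). Now $\cH\le h^2$ at all times. Also $\cH'\ge\frac12(|\omega|^2-\delta^2)\ge-\cH/\mu-\delta^2/2$, so $|\cH|\le h^2$ eventually.

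Let $r=\limsup R$ and suppose $r\ge8h$. At late times with $R\ge r/2$ we have $r^2/5\le\mu|\omega|^2\le2r^2$, and
\[
\mu R''+R'=\langle\nabla R,g+R\nabla R\rangle+\mu D^2R(\omega,\omega)\ge-\frac{\delta^2}{4R}-\mu|\omega|^2\ge-3r^2 .
\]
Take $t_n\to\infty$ with $R(t_n)\to r$ and $R'(t_n)\to0$. For large $n$, the last inequality keeps $R\ge r/2$ on $[t_n,t_n+\frac12\sqrt{\mu/r}]$. On this interval $\cH'\ge r^2/(11\mu)$. Hence $r^{3/2}/(22\sqrt\mu)\le2h^2$, which gives $r\le13h^{4/3}\mu^{1/3}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:odd}}\label{sec:null}

\subsection{Volume expansion at fixed initial velocity}
We apply the volume argument of \cite{HR} to the map $\Theta^0\mapsto\Theta(t)$ with $\Omega^0$ frozen. In \cite[Proposition 5.2]{CDHR2}, a Sturm comparison shows that this map is injective for $\mu\le1/4$. On solutions with $R\le\rho$, the same comparison works for $\mu\rho\le1/4$.

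\begin{lemma}\label{lem:vol}
Let $\rho=(8\sqrt N(1+\mu))^{-1}$ and fix $\Omega^0$. The set $K$ of those $\Theta^0\in(\bbr/2\pi\mathbb Z)^N$ for which $R(t)\le\rho$ for all $t\ge0$ is null.
\end{lemma}
\begin{proof}
\noindent$\bullet$ Step A (Injectivity). Let $\Theta,\tilde\Theta$ start from distinct lifts of points of $K$, and let $u=\Theta-\tilde\Theta$. Both $DZ(\Theta)u$ and $DZ(\tilde\Theta)u$ are within $|u|^2/2$ of $Z-\tilde Z$. Hence
\[
\langle F(\Theta)-F(\tilde\Theta),u\rangle\ge|Z-\tilde Z|^2-\rho|u|^2 .
\]
So $y=|u|$ satisfies $\mu y''+y'+\rho y\ge0$ while it is positive, and $y'(0)=0$. As $4\mu\rho<1$, the operator factors as $\mu(\partial_t+r_1)(\partial_t+r_2)$ with $r_1,r_2>0$. Thus $y'+r_2y$ stays positive and $y$ never vanishes. The map $\Theta^0\mapsto\Theta(t)$ of the torus is therefore injective on $K$.

\smallskip\noindent$\bullet$ Step B (Expansion). Let $\Theta^0\in K$ and $Y=\partial\Theta(t)/\partial\Theta^0$. The symmetric matrix $S=Y'Y^{-1}$ solves
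\[
\mu(S'+S^2)+S=J,\qquad S(0)=0,
\]
and $(\log\det Y)'=\tr S$. Let $S_1$ and $S_2$ solve the same problem with right-hand sides $2P$ and $2(J-P)$. The comparison principle for symmetric Riccati equations gives $0\le S_1\le\sqrt{2/\mu}$ and $\|S_2\|\le4\rho$ for all $t\ge0$. The average $\frac12(S_1+S_2)$ solves the problem with right-hand side $J-\frac\mu4(S_1-S_2)^2\le J$. So $S$ is global and $S\ge\frac12(S_1+S_2)$.

Since $\tr(J-P)=-NR^2$, taking traces gives
\begin{align*}
\mu(\tr S_1)'+(1+\sqrt{2\mu})\tr S_1&\ge2,\\
\mu(\tr S_2)'+\tr S_2&\ge-(2+16\mu)N\rho^2\ge-\frac1{4(1+\mu)}.
\end{align*}
As $2/(1+\sqrt{2\mu})>1/(4(1+\mu))$, we get $\det Y\to\infty$ uniformly on $K$. By Step A, $\int_K\det Y\le(2\pi)^N$. Hence $K$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h=(200\sqrt N(1+\mu))^{-1}$. For small $c_0$, Proposition \ref{prop:dich} applies, and solutions that do not lock have $\limsup R\le21h<\rho$. By Lemma \ref{lem:vol} and Fubini's theorem, their data lie in the union of the preimages of a null set under the time-$n$ maps, $n\in\mathbb N$. Lemma \ref{lem:limit} finishes the proof.
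\end{proof}

\subsection{An odd number of oscillators}
\begin{lemma}\label{lem:odd}
For odd $N$ there is $\eta=\eta(N)>0$ such that, if $\mu\ge\eta^{-2}$, the data whose solutions satisfy $R\le\eta$ and $\sqrt\mu|\omega|\le\eta$ for all $t\ge0$ form a null set.
\end{lemma}
\begin{proof}
The matrix $P$ has rank one only if all phases agree modulo $\pi$, and then $R\ge1/N$. So on $\{R\le1/(2N)\}$ it has two eigenvalues that are at least some $\lambda=\lambda(N)>0$, and the others vanish.

Measure time in units of $\sqrt\mu$. The difference $u$ of two solutions as in the statement satisfies $|u'|\le2\eta$ and
\[
u''=Pu+O\big((\eta+|u|)(|u|+|u'|)\big).
\]
Here $P$ is evaluated along the first solution, and $P'=O(\eta)$. With $\alpha=\sqrt\lambda/3$, put
\[
D=\langle Pu',u'\rangle+|Pu|^2,\qquad M=|u'|^2+\alpha^2|u|^2,\qquad Q=\langle Pu,u'\rangle-\tfrac\alpha2M .
\]
Suppose $Q>0$. Then $|u|\le2\alpha^{-3}|u'|=O(\eta)$. Up to errors $O(\eta M)$, we have $\langle Pu,u'\rangle'=D$ and $M'\le2\alpha M+D/\alpha$. Also $3\alpha|\langle Pu,u'\rangle|\le D/2$. Therefore, for small $\eta$,
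\[
Q'-3\alpha Q\ge\big(\tfrac12\alpha^2-O(\eta)\big)M\ge0 .
\]
So $Q$ stays positive and tends to infinity, although $Q\le|u||u'|=O(\eta^2)$. This contradiction shows $Q(0)\le0$.

The cone $\{Q>0\}$ is open, and it contains $(u,u)$ for a top eigenvector $u$ of $P$. Thus our set misses an open cone at each of its points. It has no density point and is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
For $\mu\le\eta^{-2}$ use Theorem \ref{thm:main}. Otherwise take $h=\frac\eta{30}\mu^{-1/4}$ in Proposition \ref{prop:dich}, which is allowed for small $c_N$. A solution that does not lock eventually has $R\le\eta$ and $\mu|\omega|^2=R^2-2\cH\le\eta^2$. Lemmas \ref{lem:odd} and \ref{lem:limit} conclude as before.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}
We construct a family of drifting periodic orbits on which $R$ is small. Most of them have two very large Floquet multipliers. One parameter will control the product of the corresponding traces and another their sum. A degree argument then makes both vanish at once.

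\subsection{Coordinates and a priori bounds}
By rescaling time we may take $m=1$ and $\kappa=k^2$, so that $\mu=k^2$. Primes now denote derivatives in this time. Let
\[
\cV=(2f-p,\ p,\ p,\ -2f-p),\qquad f=A/k,\qquad0\le p\le e^{-k},
\]
where $A\ge10^3$ stays bounded as $k\to\infty$. Then $\delta=4A\mu^{-3/2}$. The mean phase decouples. We parametrize the phases of mean zero isometrically by $q=(a,b,c)\in\bbr^3$:
\[
\Theta=(a+b+\tilde c,\ a-b-\tilde c,\ -a+b-\tilde c,\ -a-b+\tilde c),\qquad\tilde c=c+\tfrac\pi2 .
\]
With $X=\sin a\sin b$ we have $R^2=X^2\cos^2c+\cos^2a\cos^2b\sin^2c$, and \eqref{model} becomes
\begin{equation}\label{abc}
\begin{aligned}
a''+a'&=f+k^2\sin a\cos a\,(\sin^2b-\sin^2c),\\
b''+b'&=f+k^2\sin b\cos b\,(\sin^2a-\sin^2c),\\
c''+c'&=-p+k^2\sin c\cos c\,(\cos^2a\cos^2b-X^2).
\end{aligned}
\end{equation}
The planes $a-b\in\pi\mathbb Z$ are invariant, so other solutions meet them transversally. The energy $\cE=\frac12|q'|^2-\frac12k^2R^2=-k^2\cH$ satisfies
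\begin{equation}\label{energy}
\big(\cE-f(a+b)+pc\big)'=-|q'|^2 .
\end{equation}
If $|c|\le e^{-k}$, then
\[
X''+X'=k^2X|\nabla X|^2+D^2X(q',q')+\nabla X\cdot(f,f)+O(e^{-k}).
\]
Since $|\nabla X|^2\ge2|X|(1-|X|)$, $\|D^2X\|\le1$ and $A\ge10^3$, we obtain
\begin{equation}\label{convex}
X'=0,\ \ \frac{2f}k\le|X|\le\frac1{100}\quad\Longrightarrow\quad\operatorname{sgn}(X)X''\ge0.9k^2X^2-2\cE-O(e^{-k}).
\end{equation}

\begin{lemma}\label{lem:apriori}
There is a universal $C_0\ge3$ such that, for large $k$, every solution with $q(t+T)=q(t)+(\pi,\pi,0)$ and $|c|\le e^{-k}$ satisfies $|q'|\le C_0f$ and $k|X|\le C_0f$.
\end{lemma}
\begin{proof}
The solution does not lock. Proposition \ref{prop:dich} with $h=4A/(\varepsilon k^2)$, together with periodicity, gives $|\cE|\le16f^2/\varepsilon^2$ and $X=o(1)$ at all times. Now apply \eqref{convex} at a maximum of $|X|$, and then use $|q'|^2=2\cE+k^2R^2$.
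\end{proof}

\subsection{The corner system}
Solutions as in Lemma \ref{lem:apriori} stay near the grid $\{X=0\}$. Near a vertex of the grid, write $(a,b)=\text{vertex}+fu$ with $u=(x,y)$. The limit $k\to\infty$ gives the \emph{corner system}
\begin{equation}\label{corner}
x''+x'=1+A^2xy^2,\qquad y''+y'=1+A^2x^2y .
\end{equation}
We always multiply solutions of variational equations by $e^{t/2}$, which puts these equations in the form $w''=Hw$ with $H$ symmetric.

We need an elementary cone estimate. Let $w''=Hw$ in $\bbr^2$. Suppose that, for a fixed unit vector $n$ and a function $\Lambda>0$,
\begin{equation}\label{gap}
\|H-\Lambda^2nn^{\mathsf T}\|+|\Lambda'|\le\epsilon\Lambda^2 .
\end{equation}
Put $\zeta=(w,w'/\Lambda)$, $\alpha=\frac12\zeta\cdot(n,n)$ and $\varrho=|\zeta-\alpha(n,n)|$. A nonzero solution is \emph{aligned} if $\varrho\le|\alpha|/10$. Its \emph{sign} is then that of $\alpha$.

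\begin{lemma}\label{lem:cone}
Let \eqref{gap} hold on an interval, with a small universal $\epsilon$. An aligned solution is strictly aligned at all later times, with the same sign, and $|\alpha|'\ge0.9\Lambda|\alpha|$. If a solution is not aligned at the final time, then $|\zeta|$ has grown by a factor at most $C\exp(0.6\int\Lambda)$.
\end{lemma}
\begin{proof}
Up to errors $O(\epsilon\Lambda(|\alpha|+\varrho))$, we have $\alpha'=\Lambda\alpha$ and $\varrho'\le\Lambda\varrho/2$. Both claims follow.
\end{proof}

\begin{definition}
A solution of \eqref{corner} is \emph{tame} if $|u'|\le C_0$ and $A|xy|\le C_0$. A \emph{passage} is a tame solution on $\bbr$ with $x+y\to\pm\infty$ as $t\to\pm\infty$. Its \emph{crossings} are the zeros of $x-y$, and its \emph{delay} is $\Delta=\int_\bbr(1-x'-y')\,dt$.
\end{definition}

Let $r=\max(|x|,|y|)$. A tame solution is \emph{on an arm} when $Ar^2\ge K$, where $K$ is a large universal constant. There \eqref{gap} holds with $\Lambda=Ar$, and with $n$ the coordinate vector of the smaller of $|x|,|y|$. A passage \emph{transmits} if every variational solution that is aligned near $t=-\infty$ is aligned near $t=+\infty$.

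\begin{proposition}\label{prop:corner}
There are $A_0\ge10^3$, an even integer $\ell\ge2$ and numbers $s,r_0>0$ such that the following hold.
\begin{enumerate}
\item Let $A\ge A_0$. A passage without crossings has $\Delta<0$, and it transmits with a reversal of sign. A passage with $\ell$ crossings has $\Delta>0$.
\item For $A=A_0$, no passage has $\ell$ crossings.
\item For all large $A$, every passage with $\ell$ crossings transmits.
\item Let $A$ be large. Suppose that a tame solution comes from $y=-\infty$ and stays in $\{x,y\le0\}$ until time $s$ after its $\ell$-th crossing. Then it has no further crossing up to that time, and at that time $y<-r_0$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app:corner}.

\subsection{Staircase orbits}
Fix $A_1>A_0$ large enough for (3), (4) and Lemma \ref{lem:exist} below. In the rest of this section, constants may depend on $A_1$. For $A\in[A_0,A_1]$ put
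\[
G=2(\sqrt2-1)k/f,\qquad p_1=p_1(A)=e^{-G/2}.
\]
Note that $G$ is of order $k^2$.

\begin{definition}
A \emph{staircase orbit} is a solution of \eqref{abc}, with $A\in[A_0,A_1]$ and $p\in[0,p_1]$, such that
\[
q(t+T)=q(t)+(\pi,\pi,0),\quad0<T<k^2,\quad|c|<e^{-k},\quad-\tfrac{3\pi}2<a-b<0,
\]
and $a-b+\pi$ has exactly $\ell$ zeros per period.
\end{definition}

Let $L$ be a large constant. A \emph{run} is a maximal time interval on which $(a,b)$ is at distance at least $Lf$ from the vertices. On a run, let $\xi\in(0,\pi)$ be the coordinate along the nearby edge and $\eta\approx0$ the other coordinate, both taken modulo $\pi$.

\begin{lemma}\label{lem:shape}
For large $k$, staircase orbits have the following properties.
\begin{enumerate}
\item A period contains an $a$-run from $(-\pi,0)$ to $(0,0)$ and a $b$-run from $(0,0)$ to $(0,\pi)$. The remaining time is $O(1)$, and $T=O(k)$.
\item On runs, $|\eta|\le Cf/(k\sin\xi)^2$ with $C$ independent of $L$. Locally uniformly for $\xi\in(0,\pi)$, we have $\eta=-(1+o(1))f/(k\sin\xi)^2$. Both $|\xi'-f|$ and the oscillation of $\xi-ft$ are at most $\epsilon_Lf$, where $\epsilon_L\to0$ as $L\to\infty$.
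\item Every sequence of staircase orbits with $k\to\infty$ has a subsequence whose rescalings at $(0,0)$ and $(0,\pi)$ converge to passages with $0$ and $\ell$ crossings, respectively.
\item $k^{-2}p\le c\le Ck^2p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{energy} and Lemma \ref{lem:apriori}, $a+b$ never drops by more than $Cf$. So $(a,b)$ stays within $o(1)$ of a monotone lattice path of period $(\pi,\pi)$. The bounds on $a-b$ identify this path.

On a run, $\eta''+\eta'=f+(1+o(1))(k\sin\xi)^2\eta$ and $|\eta|\le Cf/(k\sin\xi)$. The maximum principle on time intervals of length $2$ gives both claims on $\eta$. Consequently $\xi''+\xi'=f+O(f^2k^{-2}\sin^{-3}\xi)$. The orbit obeys this equation for a time at least $L/C$ before the run starts, so $|\xi'-f|\le\epsilon_Lf$. The error term then has integral $O(f/L^2)$ over the run. This proves (2).

Rescale at the end of a run and pass to the limit. This gives a tame solution with $x+y\to-\infty$ as $t\to-\infty$. By \eqref{energy}, it is either a passage or bounded for positive times. In the second case it tends to the unique equilibrium $x=y=-A^{-2/3}$. The difference $d=x-y$ solves
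\begin{equation}\label{diff}
d''+d'+A^2xy\,d=0,
\end{equation}
and $A^2xy=A^{2/3}>1/4$ at the equilibrium. For finite $k$ the difference solves a linear equation whose coefficient converges to that of \eqref{diff}. Sturm comparison would then give more than $\ell$ zeros for large $k$. So the limit is a passage. Its crossings are simple, and (1) and (3) follow.

For (4), write $-c''-c'+Vc=p$. We have $V\le k^2$, and $V\ge1$ on some unit interval. By (2), $V\ge-Ck^{-4}$. Hence $\int_0^T(v'^2+Vv^2)\ge\|v\|_\infty^2/(CT)$ for periodic $v$. Testing the equation with $c$ and with its negative part gives $0\le c\le CT^2p$. At a minimum of $c$ we have $Vc\ge p$, which gives the lower bound.
\end{proof}

By Proposition \ref{prop:corner}(2), there is no staircase orbit with $A=A_0$ when $k$ is large. At the other end we have the following lemma, proved in Appendix \ref{app:exist}.

\begin{lemma}\label{lem:exist}
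If $A_1$ is large enough, then for all large $k$ there is a staircase orbit with $A=A_1$ and $p=0$.
\end{lemma}

\subsection{Floquet multipliers}
Along a staircase orbit, $w''=Hw$ with $H=\frac14+k^2D^2(R^2/2)$. Its monodromy matrix $M$ is symplectic, and $e^{t/2}q'$ is a solution. Hence
\[
\det(z-M)=\prod_{i=0}^2(z^2-\tau_iz+1),\qquad\tau_0=2\cosh(T/2).
\]
The numbers $\Sigma=\tau_1+\tau_2$ and $\Pi=\tau_1\tau_2$ are real and depend continuously on the orbit. The multipliers of the return map are $e^{-T}$ and $e^{-T/2}z$, where $z$ runs over the roots of the last two factors. So \emph{the orbit is exponentially stable if $\Sigma=\Pi=0$}.

\begin{lemma}\label{lem:floquet}
For large $k$, every staircase orbit satisfies the following.
\begin{enumerate}
\item If $p=0$ and $\Pi=0$, then $\Sigma>0$.
\item If $A=A_1$, then $\Pi\ne0$. If also $p=0$, then $(\tau_0-\tau_1)(\tau_0-\tau_2)\Pi>0$.
\item If $p=p_1$, then $\Sigma<0$.
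\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to argue along a sequence as in Lemma \ref{lem:shape}(3). Let $\Delta_0<0<\Delta_\ell$ be the two delays. Split $H$ into its $(a,b)$ block $H^\parallel$, its entry $H^\perp=H_{cc}$, and the coupling column
\[
B=-\tfrac12k^2\sin(2c)\,\sigma,\qquad\sigma=(\sin2a,\sin2b).
\]

\smallskip\noindent$\bullet$ Step A (The two blocks). Put $\Lambda^\parallel=k|\nabla X|$ and $\Lambda^\perp=k|\cos a\cos b|$. For $*\in\{\parallel,\perp\}$, let $\mathsf K^*(t,t')$ solve $w''=H^*w$ with $w(t')=0$ and $w'(t')=I$.

We have $\|H^*\|\le\rho^2:=(\Lambda^*)^2+C$, with $\rho'=O(1)$ and $\int_0^Tdt/\rho=O(\log k)$. The norm $(|w'|^2+\rho^2|w|^2)^{1/2}$ grows at rate at most $\rho+|\rho'|/\rho$. So, for $0\le t-t'\le T$,
\begin{equation}\label{upper}
\|\mathsf K^*(t,t')\|\le k^C\exp\int_{t'}^t\Lambda^*,
\end{equation}
and the same bound holds for the full propagator of the block.

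Next, $H^\perp\ge\tilde\rho^2:=(\Lambda^\perp)^2+\frac18$. For a positive increasing solution, $w'+\tilde\rho w$ grows at rate at least $\tilde\rho-|\tilde\rho'|/\tilde\rho$. Hence
\begin{equation}\label{lower}
\mathsf K^\perp(t,t')\ge k^{-C}\exp\int_{t'}^t\Lambda^\perp\qquad(1\le t-t'\le T).
\end{equation}
For $p=0$ the blocks decouple. The $c$-block then contributes $\tau_2\ge e^{k^2/C}>\tau_0$, which proves (1).

On runs, Lemma \ref{lem:shape}(2) gives
\[
H_{\eta\eta}=(k\sin\xi)^2+\tfrac14+o(1),\quad0<H_{\xi\xi}<1,\quad H_{\xi\eta}=\tfrac12k^2\sin2\xi\sin2\eta=O(1).
\]
So $H^\parallel$ satisfies \eqref{gap} with $\Lambda=k\sin\xi$. An aligned solution obeys $w_\eta''=(\Lambda^2+O(1))w_\eta$. As for \eqref{lower}, it grows by a factor at least $k^{-C}\exp\int\Lambda^\parallel$.

Now take a solution that is aligned from the middle of a run on, and normalize it at the end of the run. Its limits as $k\to\infty$ are variational solutions of the passage, aligned near $-\infty$. If the passage transmits, the solution is therefore aligned again after a bounded time, with the transmitted sign, and it has lost at most a constant factor.

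\smallskip\noindent$\bullet$ Step B (Proof of (2)). For $A=A_1$ both passages transmit. If $p=0$, an aligned solution grows by a factor at least $e^{k^2/C}$ in every period. Thus $|\tau_1|>\tau_0$, and the sign assertion follows.

Now let $p$ be arbitrary and suppose $\Pi=0$. Then $\mathrm i$ is an eigenvalue of $M$, so there is a real periodic solution $w$ with $\max|w|=1$. On runs $H\ge\frac14-k^2R\ge\frac14-C/L>0$, so the maximum is attained between runs. There $H^\perp\ge k^2/2$. Hence $w_c\to0$, and $w$ converges to a nonzero bounded variational solution of a passage.

Along a passage, $H>0$ near $-\infty$, so $|w|^2$ is convex there. A solution bounded near $-\infty$ is thus determined by its value at one time, and such solutions form a space of dimension at most two. This space contains $e^{t/2}u'$. It also contains a solution aligned near $-\infty$, obtained as a limit of solutions aligned at earlier and earlier times. By transmission, the latter grows faster than any exponential at $+\infty$. No nonzero combination of the two is bounded, a contradiction.

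\smallskip\noindent$\bullet$ Step C (Expansion of the trace). Let $p=p_1$, $\cN=\exp\int_0^T\Lambda^\perp$ and $\Phi'=\Lambda^\parallel-\Lambda^\perp$. Up to negligible errors, $\Phi'$ equals $k(\sin\xi-|\cos\xi|)$ on runs and $-k$ between them. By Lemma \ref{lem:shape}(2) and (3), with $L\to\infty$ after $k\to\infty$:
\begin{itemize}
\item from $\xi=\pi/4$ to $\xi=3\pi/4$, the function $\Phi$ increases by $G+o(k)$;
\item from $\xi=3\pi/4$ to $\xi=\pi/4$ on the next run, it decreases by $G+k\Delta+o(k)$, where $\Delta$ is the delay of the passage in between.
\end{itemize}
The Dyson series in $B$ gives $\tr M=\tr M^\parallel+\tr M^\perp+\sum_{n\ge1}I_n$. Here $M^*$ is the monodromy matrix of the block $H^*$, the term $I_n$ contains $2n$ factors $B$, and
\[
I_1=\int_0^T\!\!\int_{t_1}^{t_1+T}\mathsf K^\perp(t_1+T,t_2)\ B(t_2)\cdot\mathsf K^\parallel(t_2,t_1)B(t_1)\,dt_2\,dt_1 .
\]
The positive variation of $\Phi$ over a period is $2G+o(k)$. So \eqref{upper} gives $|I_n|\le(k^Cp)^{2n}e^{2G+o(k)}\cN$. Since $p^2=e^{-G}$,
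\[
\tau_0+|\tr M^\perp|+\sum_{n\ge2}|I_n|\le e^{o(k)}\cN,\qquad|\tr M^\parallel|\le e^{k(|\Delta_0|-\Delta_\ell)+o(k)}\cN .
\]
Let $\mathcal R$ be the region where $t_1$ lies in an $a$-run with $\xi\in[\frac\pi8,\frac{3\pi}8]$ and $t_2$ lies in the next $b$-run with $\xi\in[\frac{5\pi}8,\frac{7\pi}8]$. Outside $\mathcal R$ we have $\Phi(t_2)-\Phi(t_1)\le G+o(k)$, because $\Delta_\ell>0$. That part of $I_1$ is thus at most $e^{o(k)}\cN$ in modulus. We claim that on $\mathcal R$
\begin{equation}\label{sign}
\sigma(t_2)\cdot\mathsf K^\parallel(t_2,t_1)\sigma(t_1)\le-k^{-C}\exp\int_{t_1}^{t_2}\Lambda^\parallel .
\end{equation}
The maximum of $\Phi(t_2)-\Phi(t_1)$ on $\mathcal R$ is $G+k|\Delta_0|+o(k)$. By \eqref{sign}, \eqref{lower} and Lemma \ref{lem:shape}(4), the integral over $\mathcal R$ is at most $-e^{k|\Delta_0|-o(k)}\cN$. It dominates all other terms, and (3) follows.

\smallskip\noindent$\bullet$ Step D (Proof of \eqref{sign}). Let $w(t)=\mathsf K^\parallel(t,t_1)\sigma(t_1)$. From $t_1$ to the middle of the $a$-run we have $b<0$ and $H_{ab}\le0$. The inequalities $w_a,w_a'\ge0\ge w_b,w_b'$ hold at $t_1$ and are preserved. Hence $-w_b''\ge H_{bb}(-w_b)$, with $-w_b'(t_1)\ge k^{-4}$. At the middle of the run this gives $-w_b\ge k^{-C}\exp\int\Lambda^\parallel$. By Lemma \ref{lem:cone}, $w$ is aligned there, with negative sign.

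The passage at $(0,0)$ reverses the sign. So $w$ becomes positively aligned on the $b$-run, and $w_a(t_2)\ge k^{-C}\exp\int_{t_1}^{t_2}\Lambda^\parallel$.

Let $t_3$ be the middle of the $b$-run. On $[t_3,t_2]$ we have $a<0$ and $H_{ab}\ge0$, with $H_{ab}\ge1/(Ck)$ near $t_2$. Variation of constants in $w_b''=H_{bb}w_b+H_{ab}w_a$ gives
\[
w_b(t_2)\ge k^{-C}w_a(t_2)-e^{Ck}w_a(t_3)>0,
\]
since $w_a(t_2)\ge e^{k^2/C}w_a(t_3)$. At $t_2$ we have $\sin2b<0$ and $\sin2a\le-k^{-4}$. This proves \eqref{sign}.
\end{proof}

\subsection{The degree argument}
Fix a large $k$ and write $p=\varpi p_1(A)$. Each staircase orbit meets the section $a=-\pi/2$ once, transversally, at a point $z\in\bbr^5$. Let $\mathcal O$ be the set of the resulting triples $(z,A,\varpi)$. Let $\mathcal P$ be the map from this section to $a=\pi/2$, followed by translation by $-(\pi,\pi,0)$. It is defined near $\mathcal O$, and we extend it as a constant in $\varpi$ beyond each end of $[0,1]$. By Lemma \ref{lem:shape} and the transversality of crossings, $\mathcal O$ is compact and relatively open among the fixed points of $\mathcal P$.

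Take first $\varpi=0$. There are no orbits at $A_0$, so the total fixed point index at $A_1$ is zero. There
\[
\det(I-D\mathcal P)=e^{-T}(1-e^{-T})(\tau_0-\tau_1)(\tau_0-\tau_2),
\]
so by Lemma \ref{lem:floquet}(2) each orbit has index $\operatorname{sgn}\Pi$. By Lemma \ref{lem:exist} there is at least one orbit. Hence \emph{the orbits with $\Pi>0$ at $(A,\varpi)=(A_1,0)$ have positive total index}.

Suppose that $\Sigma$ and $\Pi$ have no common zero on $\mathcal O$. Then $\mathcal O\cap\{\Pi=0\}$ is the disjoint union of compact sets $\mathcal Z_\pm$, on which $\pm\Sigma>0$. Choose a continuous $\chi(z,A,\varpi)\in[0,1]$ equal to $1$ on $\mathcal Z_+$ and to $0$ on $\mathcal Z_-$. Consider the maps
\[
(z,\varpi)\longmapsto\big(\mathcal P(z,A,\varpi),\chi(z,A,\varpi)\big),\qquad A\in[A_0,A_1].
\]
A fixed point in $\mathcal Z_+$ would have $\varpi=1$, against Lemma \ref{lem:floquet}(3). A fixed point in $\mathcal Z_-$ would have $\varpi=0$, against Lemma \ref{lem:floquet}(1). So the index of the fixed points in $\mathcal O\cap\{\Pi>0\}$ does not depend on $A$, and it is zero at $A_0$. At $A_1$ the function $\Pi$ has no zero on $\mathcal O$, so we may deform $\chi$ to $0$. The index is then the positive number found above, a contradiction.

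Thus some staircase orbit has $\Sigma=\Pi=0$ and is exponentially stable. Its basin, with arbitrary mean phase and mean velocity, is open. On the orbit $\theta_1-\theta_4=2(a+b)\to\infty$ and $R\le C/k^2$, while $\delta\le4A_1\mu^{-3/2}$. For bounded $\mu$ we use $\delta_4(\mu)\le2$, since no locked state exists when $\delta>2$. The lower bound on $\delta_4$ is Theorem \ref{thm:main}. This proves Theorem \ref{thm:four}.\qed

\section{Concluding remarks}\label{sec:concl}
We have given a condition on the parameters alone under which almost every solution of \eqref{model} reaches the stable locked state. We have also shown that its power of the inertia is the best one valid for all $N$. Two matters remain open.

\subsection{The exponent for a given number of oscillators}
We expect the exponent $3/2$ to be optimal for every even $N\ge4$, but we have proved this only for $N=4$. Replacing each oscillator of our example by a cluster is not enough, since the clusters may split. For odd $N$ we do not know whether $3/4$ is optimal.

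\subsection{The dependence on the number of oscillators}
For bounded $m\kappa$, Theorem \ref{thm:main} asks for $\kappa\ge CN^{3/4}\cD(\cV)$, compared with $1.6N\cD(\cV)$ in the first-order result of \cite{HR}. We do not claim that this power of $N$ is optimal.

\appendix

\section{The corner system: proof of Proposition \ref{prop:corner}}\label{app:corner}
Constants here do not depend on $A\ge1$. For a tame solution, $\cE=\frac12|u'|^2-\frac12A^2x^2y^2$ is bounded and $\cE'=x'+y'-|u'|^2$. In particular $x+y$ never drops by more than $C$.

Suppose the solution is on an arm, say $r=|x|$, and is defined for a time $r/(2C_0)$ on either side. The maximum principle for $y''+y'=1+A^2x^2y$ on this interval bounds $y$. Interpolation over a time $1/(Ar)$ then bounds $y'$. With $\beta=(Ar)^{-1}+e^{-Ar^2/C}$, we get
\begin{equation}\label{arm}
A|xy|+|y'|\le C\beta,\qquad x''+x'=1+O(\beta^2/r),\qquad x'^2=2\cE+O(\beta^2).
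\end{equation}
So at either end of a passage the large coordinate has speed tending to $1$, and its difference from $t$ converges. Thus $\Delta$ is well defined. A solution moving outward on a positive arm never returns, since $x''+x'\ge1$ there.

\subsection{The limit of large $A$}
\begin{lemma}\label{lem:ham}
Let $x''=xy^2$ and $y''=x^2y$ on $\bbr$, with $u'$ and $xy$ bounded and $|u'|^2-x^2y^2=v^2>0$. Then either $u$ moves along an axis or, up to a symmetry of the square, it is a \emph{turn}: $x<0<y$, the velocity $x'$ decreases from $v$ to $0$, and $y'$ increases from $0$ to $v$. In both cases $u$ transmits, and the displayed turn reverses the sign.
\end{lemma}
\begin{proof}
The functions $|x|$ and $|y|$ are convex and $|u'|\ge v$. So at each end one of them tends to infinity, and then the other tends to zero. If the same one tends to zero at both ends, it vanishes identically. Otherwise neither vanishes anywhere, and reflections give a turn.

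Along an axis the variational equations decouple, and transmission is clear. For a turn they read
\[
(-w_x)''=y^2(-w_x)+2|xy|w_y,\qquad w_y''=x^2w_y+2|xy|(-w_x).
\]
A solution that is positively aligned near $-\infty$ has $w_y,w_y'>0$ there and decays faster than exponentially. Integrating the first equation twice from $-\infty$ and iterating gives $-w_x,-w_x'>0$. These four inequalities persist. Hence $-w_x\ge\exp((1-o(1))\int y)$ as $t\to\infty$. By Lemma \ref{lem:cone}, $w$ becomes aligned, with negative sign.
\end{proof}

Define $t_1=0$, $v_1=1$, and recursively $t_{i+1},v_{i+1}$ as follows. The solution of $x''+x'=1$ with $x(t_i)=0$ and $x'(t_i)=-v_i$ returns to $0$ at time $t_{i+1}$ with speed $v_{i+1}$. Along these arcs, $\frac12x'^2-x$ has derivative $-x'^2\ge-2(\frac12x'^2-x)$. So $v_i\ge e^{-t_i}$, and consequently $t_i\to\infty$.

\begin{lemma}\label{lem:bounce}
Take tame solutions with $A\to\infty$, defined on half-lines whose endpoints tend to $t_*\in(0,\infty]$, and with $x+y=t+o(1)$ as $t\to-\infty$. A subsequence converges locally uniformly on $(-\infty,t_*)$ to a path on the axes, with the following properties.
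\begin{enumerate}
\item Away from the origin, the path solves $x''+x'=1$ or $y''+y'=1$.
\item It visits the origin at the times $t_1,t_2,\dots$, with speeds $v_1,v_2,\dots$, until it leaves along a positive half-axis.
\item Rescaled by $\sqrt A$ in space and time, the $i$-th visit converges to a solution as in Lemma \ref{lem:ham} with $v=v_i$. Between visits the solutions are on the arms.
\item Each visit gives exactly one crossing, except that a turn onto a positive half-axis gives none.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $u$ and $\cE$ are uniformly Lipschitz. Assertion (1), and the first arrival at time $0$ with speed $1$, follow from \eqref{arm}.

Suppose the path arrives at the origin with speed $v>0$. Then $2\cE$ is close to $v^2$ at nearby times. By \eqref{arm}, at these times the large coordinate has speed close to $v$ outside a zone $Ar^2\le K'$. So the solution enters this zone, and its rescaling converges to a solution as in Lemma \ref{lem:ham}. That solution leaves along a different half-axis. By \eqref{arm} again, the motion continues outward with speed close to $v$. Induction gives (2) and (3). Assertion (4) is read off from Lemma \ref{lem:ham}.
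\end{proof}

\subsection{Passages without crossings}
Consider such passages with $A\to\infty$. By Lemma \ref{lem:bounce} there is a single visit. After exchanging $x$ and $y$ if necessary, it is the turn of Lemma \ref{lem:ham} with $v=1$. Normalize an aligned solution at its last time on the incoming arm, and pass to the limit. Lemmas \ref{lem:ham} and \ref{lem:cone} show that, for large $A$, it is transmitted with reversed sign.

We turn to the delay. Since $\cE\to\frac12$ at both ends, $\int(x'+y'-|u'|^2)=0$. Hence
\[
\Delta=\int I\,dt,\qquad I=(1-x')^2+(1-y')^2-1 .
\]
On the limiting turn, $0<x',y'<1$ and $x'+y'\ge|u'|\ge1$, so $I<0$. Thus, for large $A$, the zone $Ar^2\le K'$ contributes at most $-A^{-1/2}/C$, with $C$ independent of $K'\ge K$.

Outside this zone, on the incoming arm, $I=(1-x')^2+y'^2-2y'$ and $x'\ge\frac12$. By \eqref{arm}, the last two terms contribute
\begin{equation}\label{tail}
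O(A^{-1/2}e^{-K'/C})+o(A^{-1/2}).
\end{equation}
The same holds on the outgoing arm, with $x$ and $y$ exchanged. It remains to bound the integral of $z^2$, where $z$ is the speed of the large coordinate minus $1$.

While the solution is incoming with $r\ge A^{-2/5}$, the error term in $z'+z=O(\beta^2/r)$ has integral $O(A^{-6/5})$. So this part contributes $O(A^{-12/5})$, and $\cE-\frac12=O(A^{-6/5})$ at its end. The part $r\le A^{-2/5}$ lasts a time $O(A^{-2/5})$. There $\cE-\frac12=O(A^{-2/5})$ and $z=O(A^{-2/5}+\beta^2)$. The last part starts with $z=O(A^{-2/5})$ and contributes $O(A^{-4/5})$. Hence $\int z^2$ also obeys \eqref{tail}. Taking $K'$ large gives $\Delta<0$ for large $A$.

\subsection{Passages with many crossings}
We claim that $\Delta>0$ if both $A$ and the number of crossings are large. Let both tend to infinity. The limit path of Lemma \ref{lem:bounce} then never leaves along a positive half-axis. So, for a large constant $L$, the last time $t'$ with $x+y=L$ tends to infinity. After $t'$ the solution is on a positive arm, say $x>0$, with $1\le x''+x'\le1+Cx^{-3}$. Hence $x+y\le C+t-t'$ for $t\ge t'$, and $\Delta\ge t'-C\to\infty$. This proves the claim. It fixes $A_0$ and gives (1) for all large $\ell$.

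For (2), suppose that passages with $A=A_0$ have arbitrarily many crossings. By \eqref{diff}, crossings are separated by a fixed time. Shift time so that $0$ is the last time with $x+y=L$, where $A_0L^2>4C_0$. From the first crossing until time $0$, the solutions stay in a fixed bounded set. A limit is therefore a tame solution bounded for $t\le0$. Since $\cE-x-y$ is a strict Lyapunov function, this solution lies in the unstable manifold of the equilibrium.

The Hessian of $\frac12A^2x^2y^2$ at the equilibrium has the eigenvalue $3A^{2/3}$ along the diagonal and $-A^{2/3}$ across it. So the unstable manifold lies in $\{x=y\}$. Then $x=y=L/2$ at time $0$, which contradicts tameness. Thus (2) holds for every large $\ell$, and we fix an even one.

With $\ell$ fixed, let $A\to\infty$. A passage with $\ell$ crossings makes at most $\ell+1$ visits. Alignment survives each visit by Lemma \ref{lem:ham} and each arm by Lemma \ref{lem:cone}. This proves (3).

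For (4), take $s=(t_{\ell+1}-t_\ell)/2$. In the quadrant, every visit is a turn onto the other negative half-axis. So the $\ell$-th crossing occurs at time $t_\ell+o(1)$. Since $\ell$ is even, the limit path is at a point $(0,-2r_0)$ at time $t_\ell+s$, with $r_0>0$ depending only on $\ell$. This proves (4).\qed

\section{Existence of a staircase orbit: proof of Lemma \ref{lem:exist}}\label{app:exist}
We use a shooting argument of Wa\.zewski type. Let $A=A_1$, $p=0$ and $c\equiv0$. On the section $a=-\pi/2$, use the coordinates $z_\pm=kb\pm b'$ and $a'$, and consider the box
\[
\mathcal Q=\{|z_+|\le f,\ |z_-|\le f,\ |a'-f|\le f/4\}.
\]
We follow each solution from $\mathcal Q$ as long as $k|X|<2f$ and the following constraints hold.
\begin{itemize}
\item Stage I lasts until time $s$ after the $\ell$-th zero of $a-b+\pi$. It requires $a<0$, $a<b$ and $b<\pi$.
\item Stage II lasts until $a=\pi/4$. It requires $b<\pi$ and $a-b+\pi>0$.
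\item Stage III lasts until $a=\pi/2$, with no further constraint.
\end{itemize}
If $k|X|$ reaches $2f$, we label the solution by the sign of $X$. If a linear constraint fails, the label is $+$ in Stage I and $-$ in Stage II. Constraints that can fail simultaneously give the same label.

\smallskip\noindent$\bullet$ Step A (Bounds). Initially $\cE\le1.3f^2$, and $\cE'<0$ when $\cE>f^2$. So $\cE\le1.3f^2$ and $|q'|\le3f$ throughout, and $a+b$ never drops by more than $Cf$. On runs, $\xi''+\xi'=f+O(f^2/\sin\xi)$. As in Lemma \ref{lem:shape}, a long stay near a vertex forces many crossings. So every solution is labeled or reaches $a=\pi/2$ within a time $O(k)$.

For solutions that complete Stage I, the rescalings at $(0,\pi)$ converge along subsequences to solutions as in Proposition \ref{prop:corner}(4). So for large $k$, Stage I ends with exactly $\ell$ crossings and with $b\le\pi-r_0f$. For large $A_1$, the linear constraints of Stage II then hold strictly at its start.

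\smallskip\noindent$\bullet$ Step B (The labels are stable). A constraint that fails is strictly violated immediately afterwards. For $k|X|=2f$ this follows from \eqref{convex}. For $a=0$ and $b=\pi$ it follows from $f>0$. For the diagonals it follows from transversality. So nearby solutions get the same label, except possibly when a constraint fails at the very moment it is dropped. There are two such cases.

Suppose $a=0$ and $a'\ge0$ at the end of Stage I. For a further time $r_0/6$ we have $k\sin b\ge A_1r_0/3$. If $A_1$ is large, the first equation of \eqref{abc} drives $kX$ to $+2f$ within this time, before any other constraint of Stage II fails. So all nearby solutions have the label $+$. Likewise, if $b=\pi$ and $b'\ge0$ at the end of Stage II, then $kX$ soon reaches $-2f$, and all nearby solutions have the label $-$.

\smallskip\noindent$\bullet$ Step C (A fixed point). Let $\mathcal Q_0$ be the compact set of data that reach $a=\pi/2$ with no earlier failure. Let $(\tilde z_+,\tilde z_-,\tilde a')$ be their final coordinates, with $b-\pi$ in place of $b$. Within unit time of either section, $z_\pm'=\pm kz_\pm+O(f)$. Hence $\tilde z_-=o(f)$, and $\tilde a'=f+o(f)$ by Step A. Extend these two functions continuously to $\mathcal Q$ with the same bounds.

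Define $Y$ on $\mathcal Q_0$ as $\tilde z_+$ truncated to $[-2f,2f]$, and set $Y=\mp2f$ on data with the label $\pm$. If $kX=\pm2f$ exactly at $a=\pi/2$, then $\mp\tilde z_+\ge2f$. So $Y$ is continuous. On the faces $z_+=\pm f$, the solution leaves within unit time with the label $\mp$, and so $Y=\pm2f$.

By the Poincar\'e--Miranda theorem, the map $(Y-z_+,\ \tilde z_--z_-,\ \tilde a'-a')$ has a zero in $\mathcal Q$. There $|Y|\le f$, so the solution is unlabeled and $\tilde z_+=z_+$. It is therefore periodic up to the translation $(\pi,\pi,0)$. The constraints and Step A show that it is a staircase orbit.\qed

\end{document}
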